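\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\En}[1]{\Gamma_p\langle #1\rangle}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\cCap}{\mathrm{Cap}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\CS}{\mathrm{CS}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\LIP}{LIP}

\title{Testing the Poincar\'e Inequality on Pairs of Balls}
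\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique characterized the parabolic Harnack inequality by volume doubling, a capacity upper bound and a Poincar\'e inequality. We replace the Poincar\'e inequality by a lower bound for the capacity between two balls. The only other hypothesis is a qualitative regularity condition, which is necessary and which holds automatically on graphs and manifolds. The underlying criterion gives the Poincar\'e and cutoff Sobolev inequalities in $p$-Dirichlet spaces for every $p\in(1,\infty)$. Counterexamples show that the exponent in the lower bound is the best universal one, even for graphs and for Ahlfors regular spaces, and that the regularity condition cannot be omitted. In particular, we give a negative answer to Eriksson-Bique's question of whether ball capacity bounds with arbitrary constants imply a Poincar\'e inequality.
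\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The resistance conjecture of Grigor'yan, Hu and Lau \cite{GHL}, proved by Eriksson-Bique \cite{EB}, states that the parabolic Harnack inequality is equivalent to volume doubling, a capacity upper bound and a Poincar\'e inequality. The last of these is not a resistance estimate, since it concerns all functions of finite energy. In \cite[Question 1.5]{EB} it is asked whether a lower bound for the capacity between two balls can take its place. We show that this depends on how fast the bound decays as the two balls shrink, and we find the critical rate.

\begin{theorem}\label{thm:phi}
For a metric measure Dirichlet space $(X,d,\mu,\cE,\cF)$, the following are equivalent.
\begin{enumerate}
\item The parabolic Harnack inequality $\mathrm{PHI}(\beta)$ holds.
\item The measure $\mu$ is doubling, the capacity bounds $\cCap_2(\beta)$ and $\Ball_2(\beta,1)$ hold, and the space is tame.
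\end{enumerate}
\end{theorem}

We refer to \cite{EB} for metric measure Dirichlet spaces and $\mathrm{PHI}(\beta)$. The other conditions make sense in any regular local $p$-Dirichlet space $(X,d,\mu,\cE_p,\cF_p,\Gamma_p)$, where $p\in(1,\infty)$; see Section \ref{sec:prelim}. Each is required for all balls $B=B(x,r)$, with constants $C,c_0>0$ and $\Lambda\ge1$ independent of $B$.

\begin{itemize}
\item $\cCap_p(\beta)$: there is a continuous $\psi_B\in\cF_p$, equal to $1$ on $B$ and to $0$ outside $2B$, with $\cE_p(\psi_B)\le C\mu(B)/r^\beta$.
\item $\PI_p(\beta)$: $\int_B|f-f_B|^p\,d\mu\le Cr^\beta\,\En{f}(\Lambda B)$ for all $f\in\cF_p$.
\item $\Ball_p(\beta,\theta)$, where $\theta\ge1$: if $B_1,B_2\subset B$ are balls and $\phi\in\cF_p\cap C_c(X)$ equals $1$ on $B_1$ and $0$ on $B_2$, then
\[
\En{\phi}(\Lambda B)\ge c_0\left(\frac{\min\{\mu(B_1),\mu(B_2)\}}{\mu(B)}\right)^{\theta}\frac{\mu(B)}{r^\beta}.
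\]
\end{itemize}
Thus $\Ball_p(\beta,1)$ is what one gets by inserting such functions $\phi$ into $\PI_p(\beta)$, and the condition weakens as $\theta$ grows.

We call $f\in\cF_p\cap C_c(X)$ \emph{tame} if there are $L,H<\infty$ and $\alpha>0$, all allowed to depend on $f$, such that for all balls $B$ of radius $r$,
\begin{equation}\label{eq:tame}
\fint_B|f-f_B|\,d\mu\le L\left(\frac{r^\beta}{\mu(B)}\En{f}(\Lambda B)\right)^{1/p}+Hr^\alpha .
\end{equation}
The space is \emph{tame} if, for some $\Lambda$, the tame functions are dense in $\cF_p$. H\"older functions satisfy \eqref{eq:tame} with $L=0$. So complete weighted manifolds, cable systems of locally finite graphs, and all spaces with a core of H\"older functions are tame. A space satisfying $\PI_p(\beta)$ is tame as well, with $H=0$.

Theorem \ref{thm:phi} comes from the following criterion. Here $\CS_p$ is the cutoff Sobolev inequality, recalled in Section \ref{sec:prelim}.

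\begin{theorem}\label{thm:main}
Let a regular local $p$-Dirichlet space have a doubling measure and satisfy $\cCap_p(\beta)$. There is $\gamma>0$, depending only on $\beta$ and the doubling constant, such that for each $\theta\in[1,1+\gamma)$ the following are equivalent.
\begin{enumerate}
\item The space is tame and satisfies $\Ball_p(\beta,\theta)$.
\item The space satisfies $\PI_p(\beta)$.
\item The space satisfies $\PI_p(\beta)$ and $\CS_p$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) is the main theorem of \cite{EB}, and the new implication is (1)$\Rightarrow$(2). The Poincar\'e constant that we obtain does not depend on the numbers $L,H,\alpha$ in \eqref{eq:tame}. It is therefore uniform along any sequence of approximating graphs with uniform doubling and capacity bounds. Theorem \ref{thm:general} below allows general scale functions in place of $r^\beta$.

No fixed exponent larger than $1$ works for all spaces.

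\begin{theorem}\label{thm:exponent}
For every $p\in(1,\infty)$ and $\theta>1$ there is a tame regular local $p$-Dirichlet space with a doubling measure which, for some $\beta>0$, satisfies $\cCap_p(\beta)$ and $\Ball_p(\beta,\theta)$ but not $\PI_p(\beta)$. One can arrange either of the following:
\begin{enumerate}
\item[(a)] the space is a weighted metric graph of bounded degree with unit edges, and $\beta=p$;
\item[(b)] the space is Ahlfors regular.
\end{enumerate}
\end{theorem}

Tameness cannot be removed either.

\begin{theorem}\label{thm:wild}
Let $p\in(1,\infty)$ and $\beta>p+3$. The cube $[0,1]^3$, with the Euclidean metric and Lebesgue measure, carries a regular local $p$-Dirichlet structure that satisfies $\cCap_p(\beta)$ and $\Ball_p(\beta,1)$ but not $\PI_p(\beta)$.
\end{theorem}

For $p=2$ these examples are strongly local regular Dirichlet forms. In all of them the lower bound holds for every $\phi\in\cF_p$, continuous or not.

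The lower bound proposed in \cite[Question 1.5]{EB} asks that for each $A\ge3$ there be $C_A>0$ with
\begin{equation}\label{eq:EBball}
\cE_p(\phi)\ge C_A\frac{\mu(B(x,r))}{r^\beta}
\end{equation}
whenever $r=d(x,y)>0$, $\phi=1$ on $B(x,r/A)$ and $\phi=0$ on $B(y,r/A)$. By doubling, our examples satisfy \eqref{eq:EBball}, even with the energy restricted to a ball of radius comparable to $r$. The answer to that question is therefore negative for every $p$. On the other hand, in a tame Ahlfors $Q$-regular space the restricted version of \eqref{eq:EBball} does suffice once $C_A\ge cA^{-Q}$; see Remark \ref{rem:ahlfors}.

Our examples need a large dimension when $\theta$ is close to $1$, and we leave the following refinement open.

\begin{question}
For given $p$, $Q$ and $\beta$, which $\theta$ are admissible in Theorem \ref{thm:main} among Ahlfors $Q$-regular spaces?
\end{question}

\subsection{Background on capacity criteria}
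Capacitary criteria for Poincar\'e inequalities go back to Maz'ya \cite{Maz}, but they involve arbitrary pairs of sets. Conditions on pairs of balls include Barlow's dumbbell condition \cite{Bar} and the ball-Loewner condition of Bonk and Kleiner \cite{BK}. Building on \cite{BK,HK}, Murugan and Shimizu \cite{MS} obtained Poincar\'e inequalities on graphs from a condition of this type when the volume growth exponent $Q$ satisfies $Q-\beta<1$. Murugan \cite{Mur} has just removed this restriction for generalized Sierpi\'nski carpets, using their reflection symmetries. Theorem \ref{thm:main} needs neither symmetry nor a relation between $Q$ and $\beta$, but it asks for a rate of decay. Theorem \ref{thm:exponent} shows that some such requirement is unavoidable.

Two other recent results concern the same hypotheses. Yang \cite{Ya} derives $\PI_p$ from the elliptic Harnack inequality and two-sided capacity bounds, under some further assumptions. Gao, Song, Yu and Zhang \cite{GSYZ} show that the Poincar\'e inequality in the main theorem of \cite{EB} cannot be replaced by a Faber--Krahn inequality.

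\subsection{Key proof ideas}
We show that an inequality like \eqref{eq:tame} improves itself: if it holds on all balls with constants $(L,H)$, then it holds with $(L/2+C,H/2)$. Iteration removes the H\"older term and leaves a uniform constant. Recursive bounds for Poincar\'e-type constants also appear in \cite{KZ,Mur}.

To prove the improvement, take two typical points $x,y$ of a ball $B$ and surround them by balls of measure about $\varepsilon\mu(B)$. If $f(x)-f(y)$ is large, a truncation of $f$ is almost a test function for these two balls. It fails only where $f$ is far from $f(x)$, respectively $f(y)$. The idea of modifying $f$ so that it becomes constant on a ball comes from the Whitney blending of \cite{EB}, but the energy cost of that construction grows with the unknown Poincar\'e constant. We instead repair $f$ along a single sphere around each point, with cutoff functions of very small balls. For a well-chosen sphere this costs a multiple of $\varepsilon^{1+\gamma}\mu(B)/r^\beta$, whatever $L$ and $H$ are, and the lower bound absorbs this cost. The choice of the sphere is related to the Hausdorff content estimates of \cite{HK}.

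For Theorem \ref{thm:exponent} we use a Laakso space \cite{La} with two measures, each supporting a Poincar\'e inequality. Mutually singular measures with this property were found by Schioppa \cite{Sch} and, on Laakso spaces, by Eriksson-Bique, Pinamonti and Speight \cite{EPS}. We add two such measures. Each connects every pair of balls, but they overlap too little for their sum to support a Poincar\'e inequality. For Theorem \ref{thm:wild} we use countably many disjoint networks of lines.

\subsection{Outline}
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:main} deduces Theorems \ref{thm:phi} and \ref{thm:main} from the self-improvement lemma, which is proved in Section \ref{sec:improve}. Section \ref{sec:examples} contains the counterexamples.

\subsection*{Basic Notation}
The metric space $X$ is complete and has at least two points, and $\mu$ is a Radon measure of full support. Balls are open and come with a center and a radius. We write $\lambda B$ for the concentric dilate of $B$ and $f_B=\fint_Bf\,d\mu$. The measure is doubling if $\mu(2B)\le C_D\mu(B)$ for all $B$. We take $C_D\ge2$ and put $D=\log_2C_D$. Doubling makes closed bounded sets compact. It also gives $\mu(B(x,r))\lesssim(r/s)^D\mu(B(y,s))$ for $s\le r$ and $d(x,y)\lesssim r$. Constants implicit in $\lesssim$ and $\asymp$ depend only on $p$ and on the constants in the doubling, scale and capacity conditions, or, in Section \ref{sec:examples}, on the parameters of the example.

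\section{$p$-Dirichlet spaces}\label{sec:prelim}

\subsection{Axioms and basic properties}
A regular local $p$-Dirichlet space \cite{EBM,EB} consists of a subspace $\cF_p\subset L^p(\mu)$ and finite Borel measures $\En{f}$, $f\in\cF_p$, of total mass $\cE_p(f)$. The space $\cF_p$ is complete in the norm $(\|f\|_p^p+\cE_p(f))^{1/p}$, and the following hold for all Borel sets $A$.
\begin{enumerate}
\item The map $f\mapsto\En{f}(A)^{1/p}$ is a seminorm.
\item If $g\colon\R\to\R$ is Lipschitz and $g(0)=0$, then $g\circ f\in\cF_p$ and $\En{g\circ f}\le\LIP[g]^p\En{f}$.
\item If $f$ is a.e.\ constant on an open set, then $\En{f}$ vanishes there.
\item If $f_n\to f$ in $L^p(\mu)$ and $\sup_n\cE_p(f_n)<\infty$, then $f\in\cF_p$ and $\En{f}(A)\le\liminf_n\En{f_n}(A)$.
\item $\cF_p\cap C_c(X)$ is dense in $\cF_p$ and uniformly dense in $C_c(X)$.
\end{enumerate}
Metric measure Dirichlet spaces satisfy these axioms with $p=2$ \cite{EBM}.

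Let $\cC$ be the set of continuous functions that agree on each ball with a member of $\cF_p\cap C_c(X)$. It is a vector lattice containing the constants. Energy measures extend to $\cC$ by locality, and (1) and (2) persist without the condition $g(0)=0$. For $f,g\in\cC$ and a Borel set $A$,
\begin{equation}\label{eq:local}
f=g\text{ on }A\quad\Longrightarrow\quad\En{f}(A)=\En{g}(A);
\end{equation}
see \cite[Proposition 2.5 and Lemma 2.7]{EB}. In particular, the energy measure of a finite maximum or minimum is at most the sum of the energy measures. By (2) and (5), for a compact subset of an open set $O$ there is a $[0,1]$-valued function in $\cF_p\cap C_c(X)$ that equals $1$ on the compact set and $0$ outside $O$.

Our examples are built with the following standard device.

\begin{lemma}\label{lem:closure}
Let $\cD$ be a uniformly dense subspace of $C_c(X)$, closed under composition with Lipschitz functions $g$ vanishing at $0$. Let $m_\iota$ be countably many Radon measures, and let $\partial_\iota\colon\cD\to L^p(m_\iota)$ be linear maps with $|\partial_\iota(g\circ f)|\le\LIP[g]\,|\partial_\iota f|$. Suppose that $\En{f}=\sum_\iota|\partial_\iota f|^pm_\iota$ is finite for $f\in\cD$, and that
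\begin{itemize}
\item[$(*)$] if $O$ is open, $f_n\in\cD$ tends to a constant in $L^p(O,\mu)$, and $\partial_\iota f_n\to h$ in $L^p(m_\iota)$, then $h=0$ $m_\iota$-a.e.\ in $O$.
\end{itemize}
Then the completion of $\cD$ is a regular local $p$-Dirichlet space.
\end{lemma}

\begin{proof}
By $(*)$, the operator $\partial=(\partial_\iota)$ from $L^p(\mu)$ to the $\ell^p$-sum of the spaces $L^p(m_\iota)$ is closable, and its closure satisfies (3). Its graph is weakly closed and the target is reflexive. So in the situation of (4) we have $f\in\cF_p$ and $\partial f_n\to\partial f$ weakly, which gives (4). Axiom (2) follows from (4) by approximation, and (1) and (5) are immediate.
\end{proof}

In our examples $\partial_\iota$ is differentiation along a family of lines, and $m_\iota$ is the product of length and a transversal measure. Then $(*)$ holds as soon as the convergence of $f_n$ also takes place in $L^p_{\rm loc}(O,m_\iota)$. Indeed, along a subsequence, $f_n$ and $\partial_\iota f_n$ then converge locally in $L^p$ on almost every line in $O$.

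\subsection{Poincar\'e inequality and capacity bounds}
A \emph{scale function} is a map $\Psi\colon X\times(0,\infty)\to(0,\infty)$ for which there are $0<\beta_-\le\beta_+$ and $C_\Psi$ with
\[
C_\Psi^{-1}\Big(\frac rs\Big)^{\beta_-}\le\frac{\Psi(x,r)}{\Psi(y,s)}\le C_\Psi\Big(\frac rs\Big)^{\beta_+}\qquad\text{for }0<s\le r,\ d(x,y)\le r.
\]
For $B=B(x,r)$ put
\[
\Psi(B)=\Psi(x,r),\qquad c(B)=\mu(B)/\Psi(B).
\]
Replacing $r^\beta$ by $\Psi(B)$ defines $\cCap_p(\Psi)$, $\PI_p(\Psi)$, $\Ball_p(\Psi,\theta)$ and tameness with respect to $\Psi$. We allow all radii. If $X$ is bounded, radii above $2\diam X$ add no information.

The inequality $\CS_p$ asks that every ball $B$ have a function $\psi_B\in\cF_p$, equal to $1$ on $B$ and to $0$ outside $2B$, such that
\[
\int_{2B}|\tilde f-f_B|^p\,d\En{\psi_B}\le C\,\En{f}(\Lambda B)
\]
for all $f\in\cF_p$, where $\tilde f$ is a quasicontinuous representative. We use the following results.

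\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{EB}}]\label{thm:EB}
In a regular local $p$-Dirichlet space, doubling, $\cCap_p(\Psi)$ and $\PI_p(\Psi)$ imply $\CS_p$. In a metric measure Dirichlet space, $\mathrm{PHI}(\beta)$ is equivalent to the conjunction of doubling, $\cCap_2(\beta)$ and $\PI_2(\beta)$.
\end{theorem}

\begin{remark}\label{rem:ahlfors}
Let $\mu$ be Ahlfors $Q$-regular. Then $\Ball_p(\beta,\theta)$ is equivalent to the bound $\En{\phi}(B(x,\Lambda r))\gtrsim A^{-Q\theta}r^{Q-\beta}$ for the test functions $\phi\in\cF_p\cap C_c(X)$ of \eqref{eq:EBball}. One direction is immediate. For the other, let $B_1,B_2\subset B$ be disjoint, with centers at distance $r\le2\rad(B)$ and smaller radius $s\le r$. Take $A=3r/s$, and note that $s^{Q\theta}r^{Q-\beta-Q\theta}$ decreases in $r$.
\end{remark}

\section{Proof of the Main Theorems}\label{sec:main}

\subsection{Oscillation and self-improvement}
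In this subsection and in Section \ref{sec:improve}, assume that $\mu$ is doubling and that $\cCap_p(\Psi)$ and $\Ball_p(\Psi,\theta)$ hold, where
\begin{equation}\label{eq:gamma}
1\le\theta<1+\gamma,\qquad\gamma=\frac{\beta_-}{D(2D+1)}.
\end{equation}
We use one value of $\Lambda$ for the ball condition and for tameness, since both persist when $\Lambda$ is increased.

Fix $f\in\cF_p\cap C_c(X)$, and write $\nu=\En{f}$ and $\kappa=1/(4C_D^2)$. For a ball $B$ define
\[
e(B)=\left(\frac{\nu(2\Lambda B)}{c(B)}\right)^{1/p},\qquad
\omega(B)=\inf_G\Big(\sup_Gf-\inf_Gf\Big),
\]
where $G$ ranges over the Borel subsets of $B$ with $\mu(B\setminus G)\le\kappa\mu(B)$. This is a local oscillation of the kind used by Str\"omberg \cite{Str}. It obeys the usual telescoping estimate; compare \cite{HaK}.

\begin{lemma}\label{lem:chain}
If $d(y,z)\le t/2$, then
\[
|f(y)-f(z)|\le\sum_{j\ge0}\big(\omega(B(y,2^{-j}t))+\omega(B(z,2^{-j}t))\big).
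\]
\end{lemma}

\begin{proof}
Consider the chain $\dots,B(y,t/2),B(y,t),B(z,t),B(z,t/2),\dots$. Any two consecutive balls $B',B''$ contain a common ball $W$ with $\mu(B'),\mu(B'')\le C_D^2\mu(W)$. Hence $\kappa(\mu(B')+\mu(B''))\le\mu(W)/2$, and any sets $G'\subset B'$ and $G''\subset B''$ admissible in the definition of $\omega$ intersect. Choose admissible sets whose errors in the infima have an arbitrarily small sum. Then use the triangle inequality and the continuity of $f$ at $y$ and $z$.
\end{proof}

The next lemma is the heart of the argument. It is proved in Section \ref{sec:improve}.

\begin{lemma}\label{lem:improve}
For each $\alpha>0$ there is $C_\alpha<\infty$, independent of $f$, $L$ and $H$, with the following property. If
\begin{equation}\label{eq:LH}
\omega(B)\le Le(B)+H\rad(B)^\alpha\qquad\text{for all balls }B,
\end{equation}
then \eqref{eq:LH} also holds with $(L/2+C_\alpha,H/2)$ in place of $(L,H)$.
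\end{lemma}

\subsection{Proof of Theorems \ref{thm:phi} and \ref{thm:main}}
Theorem \ref{thm:main} is the case $\Psi(x,r)=r^\beta$ of the following statement.

\begin{theorem}\label{thm:general}
Let a regular local $p$-Dirichlet space have a doubling measure and satisfy $\cCap_p(\Psi)$, and let $\theta$ satisfy \eqref{eq:gamma}. Then $\PI_p(\Psi)$ holds if and only if the space is tame and satisfies $\Ball_p(\Psi,\theta)$. In that case $\CS_p$ holds as well.
\end{theorem}

\begin{proof}
Assume $\PI_p(\Psi)$. Every $f\in\cF_p\cap C_c(X)$ is then tame. A function $\phi$ equal to $1$ on $B_1$ and to $0$ on $B_2$ satisfies
\[
\int_B|\phi-\phi_B|^p\,d\mu\ge2^{-p}\min\{\mu(B_1),\mu(B_2)\},
\]
which gives $\Ball_p(\Psi,1)$ and hence $\Ball_p(\Psi,\theta)$. Theorem \ref{thm:EB} gives $\CS_p$.

Conversely, assume tameness and $\Ball_p(\Psi,\theta)$, and let $f$ be tame. Chebyshev's inequality gives $\omega(B)\le2\kappa^{-1}\fint_B|f-f_B|\,d\mu$. So \eqref{eq:LH} holds for some $L$, $H$ and $\alpha$. Iterating Lemma \ref{lem:improve} gives $\omega(B)\le2C_\alpha e(B)$ for all $B$. This is \eqref{eq:LH} with $H=0$, and therefore with exponent $1$. A second iteration yields
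\[
\omega(B)\le2C_1e(B)\qquad\text{for all }B,
\]
with a constant that no longer depends on $f$.

Let $B$ have radius $r$, and put $r_j=2^{2-j}r$. By Lemma \ref{lem:chain}, for $y,z\in B$,
\[
|f(y)-f(z)|\lesssim\sum_{j\ge0}\big(u_j(y)+u_j(z)\big),\qquad
u_j(z)^p=2^{-j\beta_-}\Psi(B)\frac{\nu(B(z,2\Lambda r_j))}{\mu(B(z,r_j))}.
\]
Doubling and Fubini's theorem give $\int_Bu_j^p\,d\mu\lesssim2^{-j\beta_-}\Psi(B)\nu(9\Lambda B)$. By Minkowski's inequality,
\[
\int_B|f-f_B|^p\,d\mu\lesssim\Psi(B)\En{f}(9\Lambda B).
\]
Both sides are continuous on $\cF_p$, and tame functions are dense. This proves $\PI_p(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Combine Theorem \ref{thm:main}, for $p=2$ and $\theta=1$, with the second assertion of Theorem \ref{thm:EB}.
\end{proof}

\section{Cutting along a sphere}\label{sec:improve}

We now prove Lemma \ref{lem:improve}. Assume \eqref{eq:LH}, where we may take $L>0$. Fix a ball $B$ of radius $r$ and a number $E>e(B)$, and put
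\[
T=\tfrac14(LE+Hr^\alpha)>0.
\]
We will choose a small $\varepsilon>0$, depending only on $\alpha$ and the structural constants. Implicit constants do not depend on $f,L,H,\alpha,B,E$ or $\varepsilon$.

\subsection{Good points}
Let $G$ be the set of $x\in B$ such that
\begin{equation}\label{eq:good}
\nu(B(x,t))\le KE^p\,\frac{\mu(B(x,t))}{\Psi(B)}\qquad\text{for }0<t\le r.
\end{equation}
Since $\nu(2B)\le E^pc(B)$, the weak type estimate for the maximal function gives $\mu(B\setminus G)\lesssim\mu(B)/K$. Fix a structural constant $K$ for which $\mu(B\setminus G)\le\kappa\mu(B)$.

The space has no isolated point. Indeed, the indicator function of such a point would lie in $\cF_p\cap C_c(X)$ and have zero energy, contrary to $\Ball_p(\Psi,\theta)$. Being doubling, $\mu$ therefore has no atoms. For $x\in G$ let $s_x$ be the largest of the numbers $2^{-k}r$, $k\ge0$, with $\mu(B(x,s_x))\le\varepsilon\mu(B)$. For small $\varepsilon$, doubling gives
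\begin{equation}\label{eq:sx}
C_D^{-1}\varepsilon\mu(B)\le\mu(B(x,s_x))\le\varepsilon\mu(B),\qquad s_x\lesssim\varepsilon^{1/D}r.
\end{equation}
Put $t_*=12\sup_{x\in G}s_x$. If $x\in G$ and $2\Lambda t\le r$, then \eqref{eq:good} gives
\[
e(B(x,t))^p\lesssim(t/r)^{\beta_-}E^p.
\]
Together with \eqref{eq:LH} and \eqref{eq:sx}, this shows that for small $\varepsilon$ we have
\begin{equation}\label{eq:tstar}
3\Lambda t_*\le r,\qquad\sum_{j\ge0}(2^{-j}t_*)^\alpha\le\frac{r^\alpha}{16},
\end{equation}
and
\begin{equation}\label{eq:goodsum}
\sum_{j\ge0}\omega(B(x,2^{-j}t))\le\frac T4\qquad\text{for }x\in G,\ 0<t\le t_*.
\end{equation}

\subsection{A cutoff function adapted to $f$}
We look for a cutoff function around $x$ that has little energy on the set where $f$ is far from $f(x)$. Its energy elsewhere will play no role.

\begin{lemma}\label{lem:cut}
Let $\varepsilon$ be small, let $x\in G$, and put $Y_x=\{z\in X:|f(z)-f(x)|\ge T\}$. There is $v_x\in\cC$ with $0\le v_x\le1$, equal to $1$ on $B(x,s_x)$ and to $0$ outside $B(x,3s_x)$, such that
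\[
\En{v_x}(Y_x)\lesssim\varepsilon^{1+\gamma}c(B).
\]
\end{lemma}

\begin{proof}
Write $s=s_x$, $t=4s$ and $t_j=2^{-j}t$. By \eqref{eq:good} and \eqref{eq:sx},
\begin{equation}\label{eq:nusmall}
\nu(B(x,3\Lambda t))\lesssim E^p\frac{\mu(B(x,s))}{\Psi(B)}\le\varepsilon E^pc(B).
\end{equation}

\smallskip\noindent\textbf{Exceptional points.} Define $\tau>0$ by $\tau\sum_{j\ge0}2^{-j/(2p)}=1/16$, and let
\[
Z_j=\{z\in B(x,2s):e(B(z,t_j))>\tau2^{-j/(2p)}E\},\qquad j\ge0.
\]
Suppose that $z\in B(x,2s)$ lies in no $Z_j$. Then \eqref{eq:LH} and \eqref{eq:tstar} give
\[
\sum_{j\ge0}\omega(B(z,t_j))\le\frac{LE+Hr^\alpha}{16}=\frac T4 .
\]
By Lemma \ref{lem:chain} and \eqref{eq:goodsum}, $|f(z)-f(x)|\le T/2$. Hence
\begin{equation}\label{eq:cover}
Y_x\cap B(x,2s)\subset\bigcup_{j\ge0}Z_j.
\end{equation}

Only large indices occur. For $z\in B(x,2s)$ we have $B(z,2\Lambda t_j)\subset B(x,3\Lambda t)$, so \eqref{eq:nusmall} and \eqref{eq:sx} give
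\[
e(B(z,t_j))^p\lesssim\frac{\Psi(z,t_j)}{\Psi(B)}\,\frac{\mu(B(x,s))}{\mu(B(z,t_j))}\,E^p\lesssim\varepsilon^{\beta_-/D}2^{jD}E^p.
\]
If $Z_j\ne\emptyset$, it follows that $2^{-j(D+1/2)}\lesssim\varepsilon^{\beta_-/D}$. Equivalently,
\begin{equation}\label{eq:jlarge}
2^{-j/2}\lesssim\varepsilon^\gamma.
\end{equation}
For small $\varepsilon$ this forces $2t_j\le s$.

\smallskip\noindent\textbf{Choice of the sphere.} Let $\cB_j$ consist of the balls of radius $t_j$ centered at the points of a maximal $t_j$-separated subset of $Z_j$. These balls cover $Z_j$, and their $2\Lambda$-dilates have bounded overlap. By the definition of $Z_j$ and \eqref{eq:nusmall},
\[
\sum_{B'\in\cB_j}c(B')\le\frac{2^{j/2}}{\tau^pE^p}\sum_{B'\in\cB_j}\nu(2\Lambda B')\lesssim2^{j/2}\varepsilon c(B).
\]
For $\rho\in(s,2s)$ let $\cB(\rho)$ consist of the balls $B(z,t_j)\in\cB_j$, $j\ge0$, with $|d(x,z)-\rho|<t_j$. A ball of $\cB_j$ belongs to $\cB(\rho)$ for a set of $\rho$ of length at most $2t_j=8s2^{-j}$. Hence, by \eqref{eq:jlarge},
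\[
\frac1s\int_s^{2s}\sum_{B'\in\cB(\rho)}c(B')\,d\rho\lesssim\sum_{j:\,Z_j\ne\emptyset}2^{-j/2}\varepsilon c(B)\lesssim\varepsilon^{1+\gamma}c(B).
\]
Fix $\rho$ for which the integrand does not exceed its average.

\smallskip\noindent\textbf{Definition of $v_x$.} Let $S=\{z:d(x,z)=\rho\}$. By \eqref{eq:cover}, the compact set $S\cap Y_x$ is covered by finitely many balls $B'\in\cB(\rho)$. Let $O$ be their union. Let $u$ be the maximum of their cutoff functions $\psi_{B'}$ from $\cCap_p(\Psi)$, truncated to $[0,1]$, with $u=0$ if there are no such balls. Then $u=1$ on $O$, $u=0$ outside $B(x,3s)$, and
\[
\En{u}(X)\lesssim\varepsilon^{1+\gamma}c(B).
\]
The closed set $Y_x\setminus O$ misses $S$. By compactness it misses $\{\rho\le d(x,\cdot)\le\rho'\}$ for some $\rho'\in(\rho,2s)$. Choose $\chi\in\cC$ with values in $[0,1]$, equal to $1$ on $\{d(x,\cdot)\le\rho\}$ and to $0$ on $\{d(x,\cdot)\ge\rho'\}$. Set
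\[
v_x=\max\{u,\chi\}.
\]
On $O$ we have $v_x=1$, and on $Y_x\setminus O$ the function $\chi$ takes only the values $0$ and $1$. So at every point of $Y_x$ either $v_x=u$ or $v_x=1$. By \eqref{eq:local}, $\En{v_x}(Y_x)\le\En{u}(X)$.
\end{proof}

\subsection{Absorbing the error}

\begin{proof}[Proof of Lemma \ref{lem:improve}]
Let $x,y\in G$, and suppose that
\[
\Delta:=f(x)-f(y)-2T>0.
\]
The balls $B(x,3s_x)$ and $B(y,3s_y)$ are then disjoint. Otherwise $d(x,y)\le t_*/2$, and Lemma \ref{lem:chain} with \eqref{eq:goodsum} would give $|f(x)-f(y)|\le T/2$. Define
\[
g=\min\Big\{1,\frac{(f-f(y)-T)_+}{\Delta}\Big\},\qquad h=\max\{g,v_x\},\qquad\phi=\min\{h,1-v_y\}.
\]
Then $\phi\in\cC$, $\phi=1$ on $B(x,s_x)$ and $\phi=0$ on $B(y,s_y)$.

Outside $Y_x$ we have $g=1$, so $h=g$ there. Outside $Y_y$ we have $g=0$, so $h=v_x$ there. Since $v_x+v_y\le1$, this gives $\phi=h$ outside $Y_y$. Using \eqref{eq:local} twice and then Lemma \ref{lem:cut}, we obtain
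\begin{align*}
\En{\phi}(2\Lambda B)&\le\En{g}(2\Lambda B)+\En{v_x}(Y_x)+\En{v_y}(Y_y)\\
&\le\big(\Delta^{-p}E^p+C\varepsilon^{1+\gamma}\big)c(B).
\end{align*}
Now apply $\Ball_p(\Psi,\theta)$ in $2B$. This is legitimate because $\phi$ agrees on $2\Lambda B$ with a member of $\cF_p\cap C_c(X)$. By \eqref{eq:sx}, the left side above is at least $c_1\varepsilon^\theta c(B)$ for a structural constant $c_1>0$. Since $\theta<1+\gamma$, we can fix $\varepsilon$ so that also $C\varepsilon^{1+\gamma}\le c_1\varepsilon^\theta/2$. Then
\[
\Delta\le C_\alpha E,\qquad C_\alpha=\big(2/(c_1\varepsilon^\theta)\big)^{1/p}.
\]

Thus $f(x)-f(y)\le2T+C_\alpha E$ for all $x,y\in G$, and so
\[
\omega(B)\le(L/2+C_\alpha)E+(H/2)r^\alpha.
\]
Letting $E$ decrease to $e(B)$ finishes the proof.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{Laakso spaces with product measures}
Let $\cA$ be a finite alphabet containing $0$. Take $\cJ=\{0,1,2,\dots\}$ for part (a) of Theorem \ref{thm:exponent}, and $\cJ=\Z$ for part (b). Let $\cK$ be the set of $k\in\cA^{\cJ}$ with $k_j=0$ for all large $j$. For $j\in\cJ$, the odd multiples of $2^j$ are called the points of \emph{level $j$}.

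Let $d((t,k),(t',k'))$ be the infimum of the lengths of the intervals that contain $t$, $t'$ and, for each $j$ with $k_j\ne k_j'$, a point of level $j$. This is a pseudometric on $\R\times\cK$. Let $X$ be the associated metric space. It is obtained by identifying $(t,k)$ with $(t,k')$ when $t$ has level $j$ and $k,k'$ differ only in the $j$th digit. Closed bounded subsets of $X$ are compact, because they lie in continuous images of compact subsets of $\R\times\cK$.

For a bounded open interval $I$, let $J(I)$ be the set of levels that occur in $I$. It contains every $j\in\cJ$ with $2^{j+1}<|I|$, and at most one $j$ with $2^j\ge|I|$. Hence
\begin{equation}\label{eq:lj}
\sum_{j\in J(I)}\ell_j\le5|I|,\qquad\text{where }\ell_j=\min\{|I|,2^{j+1}\}.
\end{equation}
Moreover, if $I'\subset I$, then $J(I)\setminus J(I')$ has at most $\log_2(|I|/|I'|)+O(1)$ elements. When $\cJ=\Z$ it has exactly that many, up to $O(1)$. Define the \emph{box}
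\[
U(I,k)=\{(t',k'):t'\in I,\ k_j'=k_j\text{ for }j\notin J(I)\}.
\]
For $x=(t,k)$ we have $B(x,r)\subset U((t-r,t+r),k)\subset B(x,3r)$. We write $U_n=U((-2^n,2^n),0)$ for $n\ge1$. These boxes exhaust $X$, and in $U_n$ exactly the digits $j<n$ are free.

In case (a), $X$ is a graph with unit edges and degree at most $2|\cA|$. Changing the digits one at a time and using \eqref{eq:lj} shows that $d$ is comparable to the path metric. Either metric may be used below.

Let $\pi$ be a probability vector on $\cA$ with positive entries. Give $\cK$ the product of the weights $\pi$ for $j<0$ and $\pi/\pi(0)$ for $j\ge0$. Let $m_\pi$ be the product of this measure with Lebesgue measure on $\R$, viewed as a measure on $X$. Then $m_\pi(U_n)=2^{n+1}\pi(0)^{-n}$, and for $I'\subset I$,
\begin{equation}\label{eq:ratio}
\frac{m_\pi(U(I',k))}{m_\pi(U(I,k))}=\frac{|I'|}{|I|}\prod_{j\in J(I)\setminus J(I')}\pi(k_j).
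\end{equation}
In particular $m_\pi$ is doubling, and $m_\pi(B(x,r'))\lesssim(r'/r)\,m_\pi(B(x,r))$ for $r'\le r$. Write $\partial f$ for the derivative in $t$ of a Lipschitz function $f$.

\begin{lemma}\label{lem:boxPI}
Let $f$ be Lipschitz, and let $a$ be its $m_\pi$-mean on $U=U(I,k)$. Then
\[
\|f-a\|_{L^p(U,m_\pi)}\le11|I|\,\|\partial f\|_{L^p(U,m_\pi)}.
\]
\end{lemma}

\begin{proof}
The normalized measure on $U$ is a product measure. Let $\mathbb E_*$ average over $t$, and let $\mathbb E_j$ average over the digit $j\in J(I)$. These operators are commuting contractions, and $f$ is continuous, so
\[
\|f-a\|\le\|f-\mathbb E_*f\|+\sum_{j\in J(I)}\|f-\mathbb E_jf\|.
\]
The first term is at most $|I|\,\|\partial f\|$. The function $f-\mathbb E_jf$ vanishes whenever $t$ has level $j$, and such points cut $I$ into intervals of length at most $\ell_j$. The one-dimensional Poincar\'e inequality gives $\|f-\mathbb E_jf\|\le2\ell_j\|\partial f\|$. Now use \eqref{eq:lj}.
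\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}
\noindent\textbf{The measures.} Put $M=4^{p+2}$, and choose an integer $N>4^p$ with $N^{\theta-1}\ge3M^2$. Let $\cA$ be the disjoint union of $\{0\}$ and two sets $\cA_1,\cA_2$ of $N$ letters each. For $i=1,2$ let $\pi_i$ be the probability vector proportional to $M$ on $\cA_i$ and to $1$ elsewhere. Put
\[
m_i=m_{\pi_i},\qquad m=m_1+m_2,\qquad\En{f}=|\partial f|^p\,m,
\]
for $f$ in the space $\cD$ of compactly supported Lipschitz functions. For a ball $B$ of radius $r$ let $c_i(B)=m_i(B)/r^p$.

The reference measure is $\mu=\mu_1+\mu_2$, where $\mu_i=m_{\sigma_i}$. In case (a) take $q=1$ and $\sigma_i=\pi_i$. In case (b) take
\[
\sigma_i(a)=2\,\big(2^{p-1}\pi_i(a)\big)^q,
\]
with $q\in(1,2)$ chosen so that $\sigma_1$, and by symmetry $\sigma_2$, is a probability vector. Such a $q$ exists, because the total mass is $2^p>1$ for $q=1$ and at most $2^{2p-1}/N<1$ for $q=2$. In both cases $\sigma_i$ is proportional to $M^q$ on $\cA_i$ and to $1$ elsewhere. Hence
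\begin{equation}\label{eq:sigma}
\sigma_i(a)\ge\frac1{3M^2N}\ge N^{-\theta}\ge\sigma_{i'}(a)^\theta\qquad\text{for }a\in\cA,\ i,i'\in\{1,2\}.
\end{equation}
In case (b), comparing an arbitrary box with a large $U_n$ by \eqref{eq:ratio} gives
\begin{equation}\label{eq:power}
\mu_i(B)\asymp c_i(B)^q.
\end{equation}
Set $\Psi(B)=r^p$ in case (a) and $\Psi(B)=\mu(B)^{1-1/q}$ in case (b). In both cases $\Psi$ is a scale function and $c(B)\asymp c_1(B)+c_2(B)$.

\smallskip\noindent\textbf{A Poincar\'e inequality for each $\mu_i$.} Let $f\in\cD$, and let $a_B$ be its $m_i$-mean on $B$. Lemma \ref{lem:boxPI} gives
\begin{equation}\label{eq:oneweight}
\int_B|f-a_B|^p\,dm_i\lesssim r^p\,\En{f}(3B).
\end{equation}
We claim that also
\begin{equation}\label{eq:twoweight}
\int_B|f-a_B|^p\,d\mu_i\lesssim\frac{\mu_i(B)}{c_i(B)}\,\En{f}(7B).
\end{equation}
In case (a) this is contained in \eqref{eq:oneweight}. In case (b), let $z\in B$ and $W_n=B(z,2^{1-n}r)$. Telescoping \eqref{eq:oneweight} gives
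\[
|f(z)-a_B|\lesssim\sum_{n\ge0}\Big(\frac{\En{f}(3W_n)}{c_i(W_n)}\Big)^{1/p}.
\]
By \eqref{eq:power} and \eqref{eq:ratio},
\[
\frac1{c_i(W_n)}\lesssim2^{-n(1-1/q)}\frac{\mu_i(B)^{1-1/q}}{\mu_i(W_n)}.
\]
Fubini's theorem and Minkowski's inequality now give \eqref{eq:twoweight}, as in the proof of Theorem \ref{thm:general}.

\smallskip\noindent\textbf{The axioms.} Suppose that $f_n\to a$ in $L^p(O,\mu)$, with $a$ constant, and that $\partial f_n\to h$ in $L^p(m)$. For a ball $B\subset O$, \eqref{eq:oneweight} and \eqref{eq:twoweight} give
\[
\limsup_n\int_B|f_n-a|^p\,dm_i\lesssim r^p\int_{7B}|h|^p\,dm.
\]
Cover a compact subset of $O$ by balls of radius $r$ whose dilates have bounded overlap, and let $r\to0$. This shows that $f_n\to a$ in $L^p_{\rm loc}(O,m)$. So Lemma \ref{lem:closure} applies. The resulting space is tame because $\cD$ is dense.

\smallskip\noindent\textbf{The capacity bounds.} Lipschitz cutoff functions give $\cCap_p(\Psi)$. Let $B_1,B_2\subset B$ be balls, and let $\phi\in\cF_p$ equal $1$ on $B_1$ and $0$ on $B_2$. Choose $i$ with $\mu_i(B)\ge\mu(B)/2$, so that $c_i(B)\asymp c(B)$. Applying \eqref{eq:twoweight} to Lipschitz approximations of $\phi$ gives
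\[
\En{\phi}(7B)\gtrsim c(B)\min_{l=1,2}\frac{\mu_i(B_l)}{\mu_i(B)}.
\]
By \eqref{eq:ratio}, \eqref{eq:sigma} and doubling,
\[
\frac{\mu_i(B_l)}{\mu_i(B)}\gtrsim\max_{i'=1,2}\Big(\frac{\mu_{i'}(B_l)}{\mu_{i'}(B)}\Big)^\theta\ge\Big(\frac{\mu(B_l)}{\mu(B)}\Big)^\theta.
\]
This proves $\Ball_p(\Psi,\theta)$.

\smallskip\noindent\textbf{Failure of the Poincar\'e inequality.} For $k\in\cK$ let
\[
b(k)=\#\{j\ge0:k_j\in\cA_1\}-\#\{j\ge0:k_j\in\cA_2\}.
\]
Set $f(t,k)=\operatorname{sgn}b(k)$ when $t\in\frac12+\Z$. When $t\in\Z$, let $f(t,k)$ be the maximum of $\operatorname{sgn}b(k')$ over all $k'$ such that $(t,k')$ is identified with $(t,k)$. Interpolate linearly in $t$. This defines a Lipschitz function on $X$ with $|\partial f|\le4$. Changing one digit changes $b$ by at most $2$. So $f=\operatorname{sgn}b$ and $\partial f=0$ on the lines with $|b|\ge3$.

Under the normalized measure $m_i$ on $U_n$, the digits $k_0,\dots,k_{n-1}$ are independent with law $\pi_i$. Also $\prod_{0\le j<n}\pi_1(k_j)/\pi_2(k_j)=M^{b(k)}$. Therefore
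\begin{equation}\label{eq:ties}
\frac{m_i(U_n\cap\{|b|\le2\})}{m_i(U_n)}\le M\Big(\sum_{a\in\cA}\sqrt{\pi_1(a)\pi_2(a)}\Big)^n\le M\Big(\frac3{\sqrt M}\Big)^n.
\end{equation}
Since $\sqrt M=2^{p+2}$, we get
\[
\En{f}(U_n)\lesssim(3/4)^n\,2^{-np}m(U_n).
\]
The estimate \eqref{eq:ties} also holds for $\mu_i$, with $M^q$ in place of $M$. The symmetry exchanging $\cA_1$ and $\cA_2$ then shows that $\{b\ge3\}$ and $\{b\le-3\}$ each occupy a $\mu$-fraction of $U_n$ that tends to $1/2$. So for large $n$,
\[
\inf_{a\in\R}\fint_{U_n}|f-a|^p\,d\mu\ge\frac12 .
\]
But $\PI_p(\Psi)$ would bound the left side by a multiple of $2^{np}\En{f}(U_{n+n_0})/m(U_n)$ for some fixed $n_0$, and this tends to zero. Hence $\PI_p(\Psi)$ fails. This proves (a).

\smallskip\noindent\textbf{Ahlfors regularity.} In case (b) we change the metric, following David and Semmes; see \cite[Chapter 14]{He}. By doubling, $\mu(B(x,d(x,y)))$ is comparable to a quasimetric. So for large $Q$ there is a metric $\tilde d$ with
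\[
\tilde d(x,y)^Q\asymp\mu(B(x,d(x,y))).
\]
By \eqref{eq:ratio}, for all $x$ and $R$ there is $r$ with $\mu(B(x,r))\asymp R^Q$ such that the $\tilde d$-ball $\tilde B(x,R)$ lies between $B(x,r/C)$ and $B(x,Cr)$. Fixed dilates in either metric are thus contained in fixed dilates in the other. It follows that $\mu$ is Ahlfors $Q$-regular for $\tilde d$, and that $\Psi(B(x,r))\asymp R^\beta$ with $\beta=Q(1-1/q)$. So $\Ball_p(\beta,\theta)$ holds for $\tilde d$, and $\PI_p(\beta)$ fails.

If $y\in\tilde B(x,R)$ and $d(y,z)\le\eta r$ with $\eta\le1$, then $\tilde d(y,z)^Q\lesssim\eta R^Q$. Hence the $d$-distance from $\tilde B(x,R)$ to the complement of $\tilde B(x,2R)$ is at least a constant multiple of $r$. So $d$-Lipschitz cutoff functions give $\cCap_p(\beta)$. Finally, on bounded sets $d$ is bounded by a multiple of $\tilde d^{\,Q/D}$. The functions in $\cD$ are therefore H\"older for $\tilde d$, and the space remains tame. \qed

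\subsection{Proof of Theorem \ref{thm:wild}}
We need a Lipschitz version of Urysohn's lemma. It is a special case of a theorem of Matou\v skov\'a \cite{Mat}, and we include the short proof.

\begin{lemma}\label{lem:urysohn}
Let $X$ be a compact metric space, and let $\varrho$ be another metric on $X$ that is lower semicontinuous on $X\times X$. Let $F_0,F_1$ be closed sets with $\varrho(F_0,F_1)>1$. Then there is a continuous $\psi\colon X\to[0,1]$, equal to $0$ on $F_0$ and to $1$ on $F_1$, that is $1$-Lipschitz for $\varrho$.
\end{lemma}

\begin{proof}
The $\varrho$-distance between closed sets is attained, and $\{\varrho(\cdot,F)\le a\}$ is closed when $F$ is. For dyadic rationals $a\in[0,1]$ we construct, one index at a time, closed sets $H_a,H_a'$ with
\[
H_a\cup H_a'=X,\qquad\varrho(H_a,H_b')>b-a\quad\text{for }a<b.
\]
Start with $H_0=F_0$, $H_1'=F_1$ and $H_0'=H_1=X$. Given a new index $a$, take the following unions over the finitely many earlier indices $b$:
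\[
V=\bigcup_{b<a}\{\varrho(\cdot,H_b)\le a-b\},\qquad V'=\bigcup_{b>a}\{\varrho(\cdot,H_b')\le b-a\}.
\]
These sets are closed, and they are disjoint by the triangle inequality. Choose closed sets $H_a,H_a'$ covering $X$ with $H_a\cap V'=H_a'\cap V=\emptyset$.

For $a<b$ we have $H_a\subset X\setminus H_b'\subset H_b$. So $\psi(x)=\inf\{a:x\in H_a\}$ is continuous, as in Urysohn's lemma, and it has the stated values on $F_0$ and $F_1$. If $\psi(x)<a<b<\psi(y)$, then $x\in H_a$ and $y\in H_b'$, so $\varrho(x,y)>b-a$.
\end{proof}

\noindent\textbf{The networks.} Let $X=[0,1]^3$, and let $\mu$ be Lebesgue measure. Let $j$ range over the pairs $(S_j,s_j)$, where $S_j\subset X$ is a dyadic cube of side $r_j$ and $s_j\le r_j$ is a power of $2$. Let $P_j=3S_j\cap X$, with $3S_j$ the closed concentric triple of $S_j$.

Inductively choose pairwise disjoint, compact, nowhere dense sets $A_j\subset[0,1]$, such that $A_j$ meets every dyadic interval of length $s_j$ in positive measure. Let $a_j$ be the measure that, on each such interval, has mass $s_j$ and is a constant multiple of Lebesgue measure restricted to $A_j$. The compact sets
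\[
K_j=\{x\in P_j:\text{at least two coordinates of $x$ lie in }A_j\}
\]
are pairwise disjoint, because there are only three coordinates.

For $l=1,2,3$, take the product of Lebesgue measure in coordinate $l$ with $a_j$ in the other two coordinates. Let $m_{j,l}$ be its restriction to $P_j$, multiplied by $w_j=s_jr_j^{p-1-\beta}$. This measure lives on $K_j$, has bounded density with respect to $\mu$, and satisfies
\begin{equation}\label{eq:mass}
m_{j,l}(X)\le27\,(s_j/r_j)\,r_j^{3+p-\beta}.
\end{equation}
Let $\cD$ consist of the continuous functions $f$ that are Lipschitz on each $K_j$ and for which
\[
\En{f}=\sum_{j,l}|\partial_lf|^p\,m_{j,l}
\]
is a finite measure. Condition $(*)$ of Lemma \ref{lem:closure} holds because the densities are bounded. The set $\cD$ is a vector lattice containing the constants, and the cutoff functions constructed next show that it separates points. It is thus uniformly dense in $C(X)$, and Lemma \ref{lem:closure} applies.

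\smallskip\noindent\textbf{The upper bound.} Let $B=B(x,\rho)$ with $2B\ne X$; otherwise the constant $1$ is a cutoff function. To each dyadic cube $S$ attach a number $\lambda_S>0$. If $\diam(3S\cap X)\ge\rho$, call $S$ large and put $\lambda_S=2/\rho$. For the other cubes, $\lambda_S$ is chosen below. Let
\[
L_j=\lambda_{S_j}(r_j/s_j)^{1/(2p)}.
\]
Define $\varrho(y,z)=\min\{2,L_j|y-z|\}$ if $y,z\in K_j$, and $\varrho(y,z)=2$ for all other pairs of distinct points. Since the $K_j$ are disjoint, $\varrho$ is a metric.

It is also lower semicontinuous. Suppose that $y_n\to y$, $z_n\to z\ne y$ and $\varrho(y_n,z_n)\le a<2$. For large $n$ we have $y_n,z_n\in K_{j_n}$, with $r_{j_n}$ bounded below and $L_{j_n}$ bounded above. Only finitely many indices qualify. One of them occurs infinitely often, and so $\varrho(y,z)\le a$.

The sets $F_1=\overline B$ and $F_0=X\setminus2B$ satisfy $\varrho(F_0,F_1)=2$, because $K_j$ can meet both only if $S_j$ is large. Lemma \ref{lem:urysohn} gives a continuous cutoff function $\psi$ that is $L_j$-Lipschitz on each $K_j$. Summing \eqref{eq:mass} over $s_j$, we find
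\[
\cE_p(\psi)\lesssim\sum_{S:\ 3S\cap2B\ne\emptyset}\lambda_S^p\,r_S^{3+p-\beta},
\]
where $r_S$ is the side of $S$. The large cubes in this sum have $r_S\gtrsim\rho$, and there are boundedly many of each size. Since $\beta>p+3$, they contribute at most a multiple of $\rho^{3-\beta}$. Choose the remaining $\lambda_S$ so small that their total contribution is at most $\rho^{3-\beta}$. This proves $\cCap_p(\beta)$.

\smallskip\noindent\textbf{The lower bound.} Let $B_1,B_2\subset B$ be balls, where we may assume $\rad(B)\le2$. There is a dyadic cube $S$ of side $r\asymp\rad(B)$ with $B\subset3S\cap X\subset8B$. There are also dyadic cubes $S'\subset B_1$ and $S''\subset B_2$ of a common side $s\le r$, with
\[
s^3\gtrsim\min\{\mu(B_1),\mu(B_2)\}.
\]
Let $j=(S,s)$. Choose independent random points $y\in S'$ and $z\in S''$, each distributed according to $s^{-3}a_j\otimes a_j\otimes a_j$. Join them by the path
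\[
y\to(z_1,y_2,y_3)\to(z_1,z_2,y_3)\to z,
\]
which lies in $K_j$. On each of its three segments, the two fixed coordinates have a law bounded by $s^{-2}a_j\otimes a_j$. For $f\in\cD$, H\"older's inequality therefore gives
\[
|\mathbb Ef(y)-\mathbb Ef(z)|^p\lesssim\frac{r^{p-1}}{s^2w_j}\,\En{f}(P_j)\le\frac{r^\beta}{s^3}\,\En{f}(8B).
\]
The laws of $y$ and $z$ have bounded densities, so this extends to all $f\in\cF_p$. Applied to a function equal to $1$ on $B_1$ and to $0$ on $B_2$, it gives $\Ball_p(\beta,1)$.

\smallskip\noindent\textbf{Failure of the Poincar\'e inequality.} If $\PI_p(\beta)$ held, telescoping would give
\[
|f(y)-f(z)|\lesssim|y-z|^{(\beta-3)/p}\,\cE_p(f)^{1/p}\qquad\text{for }f\in\cD.
\]
The exponent exceeds $1$, so every $f\in\cD$ would be constant on the cube. This contradicts the existence of the cutoff functions above. \qed

\end{document}
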